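\documentclass[10pt]{amsart}

\title{A short proof of the half-complexity bound for points on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\begin{abstract}
We give a one-page proof of Fiedler's lower bound on the Kolmogorov complexity of a typical point $z$ of a line $\ell\subseteq\R^n$, in the sharper form
\begin{equation*}
K_r(z)\geq \frac{K_r(\ell)}{2}+r-O(\log r).
\end{equation*}
The original proof constructs a surrogate line and has error term $o(r)$. Ours compares $z$ with one other point of the same line, and it needs only counting and the symmetry of information. We also include the application to the Hausdorff dimension of $k$-plane extensions.
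\end{abstract}

\maketitle

\section{Introduction}

A pair of well separated points encodes the line through them, together with the position of each point along that line. If the two positions are random, then the pair holds all of the information in the line and two random numbers besides, so one of the points holds at least half of this total. Fiedler \cite{Fie25b} proved that a \emph{single} typical point does so at \emph{every} precision. The purpose of this note is to give a short proof of his theorem, which also improves its error term from $o(r)$ to $O(\log r)$.

\begin{thm}\label{thm:main}
Let $\ell$ be a line in $\R^n$, let $A\subseteq\N$, and let $s\in\R$ be random relative to $A$. If
\begin{equation*}
K^A_r(\ell\mid s)\geq K^A_r(\ell)-O(\log r),
\end{equation*}
then
\begin{equation*}
K^A_r(\ell(s))\geq \frac{K^A_r(\ell)}{2}+r-O(\log r).
\end{equation*}
\end{thm}

\noindent We parametrize $\ell$ by the first coordinate that is not constant on it, and $\ell(s)$ is the point at which that coordinate equals $s$. Section 2 recalls the definition of $K^A_r$, the complexity at precision $r$ relative to $A$.

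Through the point-to-set principle of J.~Lutz and N.~Lutz \cite{LL18}, Theorem \ref{thm:main} gives the following classical statement, which is also due to Fiedler \cite{Fie25b}.

\begin{thm}\label{thm:classical}
Let $1\leq k\leq n$ and $E\subseteq\R^n$. Form $F$ by adding to $E$ each $k$-plane whose intersection with $E$ has positive $k$-dimensional outer measure. If $F\neq E$, then
\begin{equation*}
\dim_H(F)\leq 2\dim_H(E)-k.
\end{equation*}
\end{thm}

Questions of this kind go back to Keleti \cite{Kel16}, who showed that extending line segments to lines preserves Hausdorff dimension in the plane. Falconer and Mattila \cite{FM16} treated positive measure subsets of hyperplanes. The packing dimension version of Theorem \ref{thm:classical} was proved for line segments by Bushling and Fiedler \cite{BF25}, and in general by Fiedler \cite{Fie25a}.

Bounds with the shape of Theorem \ref{thm:main} are familiar from the Furstenberg set problem, where Wolff \cite{Wol99}, Molter and Rela \cite{MR12}, and H\'era \cite{Her19} obtained them by counting separated pairs of points. Stull \cite{Stu18} proved such a bound for the effective dimension of points on a planar line. For the bound at every precision, the only earlier proof that we know of is the one in \cite{Fie25b}.

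\subsection{Overview of the proofs}

The obstacle in Theorem \ref{thm:main} is that the more complex of two fixed points on $\ell$ may change with the precision. Fiedler overcomes it with the surrogate point technique of Cholak, Cs\"ornyei, N.~Lutz, P.~Lutz, Mayordomo, and Stull \cite{CCLLMS}. He builds a family of lines and a family of parameters, prunes the parameters at an intermediate scale, and applies a Cauchy--Schwarz lemma. This produces a new line and two new parameters, which take the place of $\ell$ and $s$.

We keep both $\ell$ and $s$. At a fixed precision $r$, consider the grid points of $\ell$ that are \emph{no more complex than $\ell(s)$}. They can be enumerated from $\ell$, and one of them has a parameter that is random given $\ell$, so there are nearly $2^r$ of them. One of them is therefore random given both $\ell$ and $s$, and this alone keeps it away from $\ell(s)$. We now have a pair of points as in the first paragraph, and $\ell(s)$ is the more complex of the two by construction. The second point depends on $r$, but it does not appear in the conclusion.

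The ingredients are known. The plan of finding two simple points at one precision is that of \cite{CCLLMS,Fie25b}, and our last inequality is the comparison that ends Fiedler's proof. The principle that an enumerable property of a complex object is shared by many other objects is standard; see \cite{HRSV00} and, in the geometric setting, \cite[Section 2.2]{CS26}. The second point plays the role of a conditionally independent copy, as in the work of Zhang and Yeung \cite{ZY98} on entropy. Our contribution is to take this copy on the original line, which removes the families, the intermediate scale, and the combinatorial lemma. We do not claim the same for the theorems of \cite{CCLLMS}, in which the varying parameter also serves as an oracle.

Theorem \ref{thm:classical} is deduced by Fiedler's radial slicing argument, which we include for completeness.

\section{Preliminaries}

Logarithms are in base $2$. We write $f\lessapprox g$ for $f\leq g+O(\log r)$, and $f\approx g$ if $f\lessapprox g\lessapprox f$. Implicit constants may depend on the oracles, points, and lines that are fixed at the outset. They never depend on $r$ or on choices made after $r$ is fixed.

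Let $K^A(\sigma\mid\tau)$ be the prefix-free complexity of $\sigma$ given $\tau$, relative to an oracle $A$. We use three textbook facts \cite{LV19}.

\begin{prop}\label{prop:basic}
Let $\sigma$ and $\tau$ be finite objects with codes of length $O(r)$, and let $T$ be a nonempty set of such objects.
\begin{enumerate}
\item[(i)] $K^A(\sigma,\tau)\approx K^A(\tau)+K^A(\sigma\mid\tau)$.
\item[(ii)] If $\sigma\in T$, and a fixed machine with oracle $A$ enumerates $T$ from $\tau$ and $O(\log r)$ further bits, then $K^A(\sigma\mid\tau)\lessapprox\log|T|$.
\item[(iii)] Some $\rho\in T$ satisfies $K^A(\rho\mid\tau)\geq\lfloor\log|T|\rfloor$.
\end{enumerate}
\end{prop}

\noindent Part (i) is the symmetry of information. For (ii), describe $\sigma$ by its position in the enumeration. For (iii), there are fewer than $|T|$ programs of length less than $\lfloor\log|T|\rfloor$.

For points $x$ and $y$ of Euclidean spaces, and with $p$ and $q$ ranging over rational points, define
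\begin{equation*}
K^A_r(x)=\min_{|p-x|<2^{-r}}K^A(p),\qquad
K^A_r(x\mid y)=\max_{|q-y|<2^{-r}}\ \min_{|p-x|<2^{-r}}K^A(p\mid q).
\end{equation*}
Let $\D_r=2^{-r}\Z$, and let $[x]_r$ be the result of rounding each coordinate of $x$ down to $\D_r$. A rational point within $O(2^{-r})$ of $x$ leaves only $O(1)$ possibilities for $[x]_r$. This gives the standard estimates \cite{LS20}
\begin{equation}\label{eq:round}
K^A_r(x)\approx K^A([x]_r),\qquad K^A_r(x\mid y)\approx K^A([x]_r\mid[y]_r).
\end{equation}
In particular, the symmetry of information holds for $K_r^A$, and $K^A_r(x)\lessapprox jr$ for $x\in\R^j$.

After permuting coordinates, a line has the form $\ell(t)=(t,at+b)$ with $a,b\in\R^{n-1}$. For the purpose of measuring complexity, we identify $\ell$ with $(a,b)$.\footnote{In \cite{Fie25a,Fie25b}, a line is described instead by the orthogonal projection $P$ onto its direction and a translation vector. The choice does not matter (cf.\ \cite[Proposition 25]{Fie25a}). Let $w=(1,a)$, and let $c$ be the point of $\ell$ nearest the origin. Then $P=ww^{T}/|w|^2$ and $c=(I-P)(0,b)$, while $w=Pe_1/P_{11}$ and $(0,b)=c-c_1w$. Both changes of coordinates are computable on rational lines and Lipschitz near $\ell$, so they alter conditional and unconditional complexities by $O(\log r)$.}

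We call $x\in\R^j$ \emph{random} relative to $A$ if $K^A_r(x)\gtrapprox jr$. Martin-L\"of random points have this property. So does almost every point: the grid cubes whose corners have complexity less than $jr-2\log r$ have total measure at most $2/r^2$, and the Borel--Cantelli lemma applies.

By the symmetry of information,
\begin{equation*}
r-K^A_r(s\mid\ell)\approx\big(r-K^A_r(s)\big)+\big(K^A_r(\ell)-K^A_r(\ell\mid s)\big),
\end{equation*}
and both terms on the right are $\gtrapprox0$. The two hypotheses of Theorem \ref{thm:main} are therefore equivalent to the single condition
\begin{equation}\label{eq:hyp}
K^A_r(s\mid\ell)\gtrapprox r.
\end{equation}

Finally, Theorem \ref{thm:classical} requires the point-to-set principle \cite{LL18}. It states that every nonempty $E\subseteq\R^n$ satisfies
\begin{equation*}
\dim_H(E)=\min_{A\subseteq\N}\,\sup_{x\in E}\,\dim^A(x),\qquad\text{where}\quad\dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}{r}.
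\end{equation*}

\section{The Hausdorff dimension of $k$-plane extensions}

We first show how the classical statement follows from the algorithmic one.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $A$ attain the minimum in the point-to-set principle for $E$. It is enough to show that $\dim^A(x)\leq2\dim_H(E)-k$ for every $x\in F$. Since $F\neq E$, some $k$-plane meets $E$ in positive outer measure. Thus $\dim_H(E)\geq k$, which settles the case $x\in E$.

Otherwise, $x$ lies on a $k$-plane $V$ such that $E\cap V$ is not null in $V$. Permute the coordinates so that $V=\{x+(w,Mw):w\in\R^k\}$ for some matrix $M$, and let $B$ be an oracle encoding $A$, $x$, and $M$. For $\theta\in\R^{k-1}$, put $w_\theta=(1,\theta)$ and define a line through $x$ by
\begin{equation*}
\ell_\theta(s)=x+(s-x_1)(w_\theta,Mw_\theta).
\end{equation*}
The map $(\theta,s)\mapsto\ell_\theta(s)$ from $\R^k$ to $V$ is smooth, so it sends null sets to null sets. Its image contains every $z\in V$ with $z_1\neq x_1$. Hence we can choose $(\theta,s)$ random relative to $B$ such that $z=\ell_\theta(s)$ lies in $E$.

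Write $\ell=\ell_\theta$. The slope of $\ell$ begins with $\theta$. Conversely, $B$ computes $[\ell]_r$ from $[\theta]_r$ and $O(\log r)$ bits, and it computes $[x]_r$ from $r$. Therefore
\begin{align*}
K^A_r(s\mid\ell)&\gtrapprox K^B_r(s\mid\theta)\approx K^B_r(\theta,s)-K^B_r(\theta)\gtrapprox r,\\
K^A_r(\ell\mid x)&\gtrapprox K^B_r(\theta)\gtrapprox K^B_r(\theta,s)-K^B_r(s)\gtrapprox(k-1)r.
\end{align*}
The first line is \eqref{eq:hyp}, so Theorem \ref{thm:main} gives $K^A_r(\ell)\lessapprox2K^A_r(z)-2r$. Also, $K^A_r(x\mid\ell)\lessapprox r$ because $x=\ell(x_1)$. By the symmetry of information,
\begin{equation*}
K^A_r(x)\approx K^A_r(\ell)+K^A_r(x\mid\ell)-K^A_r(\ell\mid x)\lessapprox 2K^A_r(z)-kr.
\end{equation*}
Dividing by $r$ and taking lower limits yields $\dim^A(x)\leq2\dim^A(z)-k\leq2\dim_H(E)-k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The only geometry we need is that two rounded points nearly determine a line.

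\begin{lem}\label{lem:two}
Let $\alpha,\beta\in\D_r^{n-1}$, and for $v\in\D_r$ let $p(v)=(v,[\alpha v]_r+\beta)$. If $u,v\in\D_r$ and $0<|u-v|\leq1$, then from $r$, $p(u)$, and $p(v)$ one can compute a list of at most $(3/|u-v|)^{n-1}$ pairs that contains $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Write $p(u)=(u,y)$ and $p(v)=(v,y')$. Each coordinate of $\alpha$ is a multiple of $2^{-r}$ lying within $2^{-r}/|u-v|$ of the corresponding coordinate of $(y-y')/(u-v)$. This leaves at most $3/|u-v|$ choices for it. Once $\alpha$ is chosen, $\beta=y-[\alpha u]_r$.
\end{proof}

Recall that our task is to deduce $K^A_r(\ell)+2r\lessapprox2K^A_r(\ell(s))$ from \eqref{eq:hyp}. Everything below is relative to $A$, which we drop from the notation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell(t)=(t,at+b)$ and fix a large $r$. Let $u=[s]_r$ and $d=(\alpha,\beta)=([a]_r,[b]_r)$, and define $p$ as in Lemma \ref{lem:two}. Set $m=K(p(u))$, and note that $m=O(r)$. The grid point $p(u)$ is within $O(2^{-r})$ of $\ell(s)$, so \eqref{eq:round} and \eqref{eq:hyp} give
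\begin{equation}\label{eq:setup}
m\approx K_r(\ell(s)),\qquad K(d)\approx K_r(\ell),\qquad K(u\mid d)\gtrapprox r.
\end{equation}

\medskip
\noindent\textbf{Choosing a second point:} Let
\begin{equation*}
T=\{v\in\D_r:\ \lfloor v\rfloor=\lfloor s\rfloor\ \text{ and }\ K(p(v))\leq m\}.
\end{equation*}
This set contains $u$. It can be enumerated from $d$ and the integers $r$, $m$, and $\lfloor s\rfloor$, by running all programs of length at most $m$. Proposition \ref{prop:basic}(ii) gives $\log|T|\gtrapprox K(u\mid d)\gtrapprox r$. By Proposition \ref{prop:basic}(iii), we can then pick $v\in T$ with
\begin{equation}\label{eq:v}
K(v\mid d,u)\gtrapprox r.
\end{equation}

\medskip
\noindent\textbf{Recovering the line:} Given $u$ and $r$, the integer $2^r(v-u)$ specifies $v$. Thus \eqref{eq:v} implies $r\lessapprox\log(1+2^r|u-v|)$, and so $|u-v|\geq r^{-O(1)}$. By Lemma \ref{lem:two}, the points $p(u)$ and $p(v)$ determine $(d,u,v)$ up to $O(\log r)$ further bits. Combining this with \eqref{eq:setup}, \eqref{eq:v}, and the symmetry of information, we obtain
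\begin{align*}
K(d)+2r&\lessapprox K(d)+K(u\mid d)+K(v\mid d,u)\\
&\approx K(d,u,v)\\
&\lessapprox K(p(u))+K(p(v))\\
&\leq2m.
\end{align*}
By \eqref{eq:setup}, this is the required inequality.
\end{proof}

\begin{remark}
The same steps apply under a weaker hypothesis. Suppose that $K^A_r(s\mid\ell)\geq r-\Delta$, where $0\leq\Delta\leq r/2$. Then $K(u\mid d)$ and $K(v\mid d,u)$ are both $\gtrapprox r-\Delta$, so $\log(1/|u-v|)\lessapprox\Delta$, and Lemma \ref{lem:two} costs $(n-1)\Delta+O(\log r)$ bits. The final chain becomes
\begin{equation*}
K^A_r(\ell(s))\gtrapprox\frac{K^A_r(\ell)}{2}+r-\frac{n+1}{2}\Delta.
\end{equation*}
In particular, Fiedler's original conclusion, with error $o(r)$, still holds if the errors in the hypotheses are only $o(r)$.
\end{remark}

\end{document}
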